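\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\IC}{\mathit{IC}}
\newcommand{\Esc}{\mathit{Esc}}
\newcommand{\Steps}{\mathit{Steps}}
\newcommand{\flip}{\mathit{flip}}

\title{A Decidable Dichotomy for the Expected Termination Time\\ of Population Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population protocol is run by $n$ identical finite-state agents that meet in random pairs until they agree on an output. Blondin, Esparza and Ku\v{c}era gave an algorithm that tries to derive an asymptotic bound on the expected number of meetings, but may fail.

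We give an algorithm that returns a bound for every terminating protocol. The bound is polynomial if and only if the protocol runs in polynomial expected time whenever an adversary controls a constant fraction, less than one, of the steps. Otherwise the bound is $2^{\calO(n\log n)}$, and the algorithm also proves an exponential lower bound against such an adversary. We then show that the adversary cannot be dropped from this characterization. Under the uniform scheduler alone, no algorithm separates expected time $\calO(n^6)$ from expected time $2^{\Omega(n\log n)}$.
\end{abstract}

\section{Introduction}

In a population protocol~\cite{AADFP06}, anonymous agents with a constant amount of memory update their states in pairwise interactions. The protocol terminates if the agents almost surely reach a consensus that no later interaction can disturb. Its speed is measured by the \emph{interaction complexity}: the expected number of interactions needed to get there, as a function of the number $n$ of agents, when the pairs are drawn uniformly at random.

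Correctness for all population sizes is decidable~\cite{EGLM17}, and so is termination~\cite{BEHKM20}. Much less is known about speed. Blondin, Esparza and Ku\v{c}era~\cite{BEK18} gave an algorithm that divides the runs of a protocol into stages and bounds the time spent in each. When it succeeds, it returns a polynomial or an exponential bound. It fails on some terminating protocols with four states and complexity $\calO(n^3)$ (Example~\ref{ex-weights}). This raises two questions. Can a bound always be computed? For which protocols can a polynomial bound be found automatically?

We answer them with the help of \emph{$p$-smoothed} schedulers~\cite{SS21}, under which each step is uniformly random with probability $p$ and chosen by an adversary otherwise. The case $p=1$ is the usual model. Our main result (Theorem~\ref{thm-main}) is an algorithm that halts on every protocol. For a terminating protocol, it decides which of the following two cases holds and computes all the constants.
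\begin{itemize}
\item The expected time is polynomial in $n$ and $1/p$, for all $p$. In particular, the interaction complexity is polynomial.
\item The expected time is at most $(n/p)^{\calO(n)}$ for all $p$, and at least $(1/p)^{\Omega(n)}$ for all small $p$ and all $n$ in an arithmetic progression. In particular, the interaction complexity is $2^{\calO(n\log n)}$.
\end{itemize}
The first case strictly contains the class of protocols for which~\cite{BEK18} finds a polynomial bound. The two cases are separated by a combinatorial quantity that we call the \emph{escape distance}, the number of steps needed to do something that cannot be undone. We prove that it is either bounded or linear in $n$ along a progression, and that one can decide which.

Our second result (Theorem~\ref{thm-undec}) shows that the remaining imprecision for $p=1$ is unavoidable. Every sound procedure fails to certify even the bound $2^{o(n\log n)}$ for some protocol of complexity $\calO(n^6)$. Within the first case, the degree of the interaction complexity cannot be approximated.

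Our algorithm solves instances of Petri net reachability, an Ackermann-complete problem, and is not meant to compete with the tool of~\cite{BEK18}. Where that tool succeeds, its exponents are usually smaller than ours. One can of course run both and keep the better bound.

\paragraph{Related work.}
The bounds of~\cite{BEK18} are also used by \textsc{Peregrine}~2.0~\cite{EHJM20}, which reports polynomial bounds or $2^{\calO(n\log n)}$ when its search for a stage graph succeeds. Presburger stage graphs~\cite{BEHKM20} are complete for proving termination, but do not distinguish fast protocols from slow ones. Aspnes~\cite{Asp25} shows that an upward-closed target is reached, or becomes unreachable, in polynomial expected time, and observes that this fails for stabilization. Smoothed schedulers were introduced by Schwartzman and Sudo~\cite{SS21} to study leader election, and Condon, Emek and Harlev~\cite{CEH23} define another adversarial notion of running time. Both works analyze particular tasks and do not give decision procedures. Dichotomies between polynomial and exponential time are known for vector addition systems with states~\cite{Zul20} and have recently been studied for their probabilistic extension~\cite{Ajd26}. There, runs end when a counter becomes negative, and probabilities do not depend on the counters. We are not aware of an earlier decidable dichotomy, or an earlier undecidability result, for the running time of population protocols.

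We borrow three tools. The first is Leroux's bound on the distance between mutually reachable configurations~\cite{Ler19}. The general bound $2^{\calO(n\log n)}$ is a short consequence of it. The second is the well-quasi-order on executions of Jan\v{c}ar and Leroux~\cite{Jan90,Ler11}. The third is the simulation of counter machines by a leader and a timer~\cite{AADFP06}. Counter machines were also used in~\cite{EGLM16} to show that quantitative model checking of protocols is undecidable, a result about probabilities of events and not about running time.

\paragraph{Structure of the paper.}
Section~\ref{sec-prelim} fixes the model. Section~\ref{sec-escape} introduces the escape distance, and Section~\ref{sec-compute} shows how to determine its growth. Section~\ref{sec-time} turns this into bounds on the expected time. Section~\ref{sec-limits} contains the undecidability results, and Section~\ref{sec-concl} lists open problems.

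\section{Population protocols}\label{sec-prelim}

We use the model of~\cite{BEK18}. Let $Q^{\langle2\rangle}$ denote the set of multisets of two elements of $Q$.

\begin{definition}
A \emph{population protocol} $\calP=(Q,T,\Sigma,I,O)$ consists of a finite set $Q$ of states, a total relation $T\subseteq Q^{\langle2\rangle}\times Q^{\langle2\rangle}$ of transitions, a finite input alphabet $\Sigma$, an input map $I\colon\Sigma\to Q$, and an output map $O\colon Q\to\{0,1\}$.
\end{definition}

Transitions are written $AB\mapsto A'B'$, and $AB$ is the \emph{head}. A head for which we list no transition has the \emph{idle} transition $AB\mapsto AB$.

\subsection{Executing population protocols}

A \emph{configuration} is a vector $C\in\Nset^Q$ whose size $|C|=\sum_qC(q)$ is at least $2$. A transition $t$ is \emph{enabled} at $C$ if $C$ contains its head. Firing it replaces the head by the right-hand side, which adds a vector $\Delta(t)\in\mathbb{Z}^Q$ to $C$. We extend enabledness and $\Delta$ to sequences of transitions. An \emph{execution} is a finite sequence $\rho=C_0t_1C_1\cdots t_mC_m$ of such steps, and $|\rho|=m$. A configuration is \emph{initial} if it only populates states of $I(\Sigma)$. We call it \emph{reachable}, without naming a source, if it is reachable from an initial configuration.

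A sequence enabled at $C$ is also enabled at every $C'\ge C$. Moreover, a sequence of $m$ transitions never needs more than $2m$ agents in any state. Writing $\min(C,r)$ for the vector $q\mapsto\min(C(q),r)$, we get:
\begin{equation}\label{eq-local}
\text{the sequences of length at most $m$ enabled at $C$ depend only on }\min(C,2m).
\end{equation}

A configuration $C$ is \emph{stable} if all agents in all configurations reachable from $C$ have one and the same output. Successors of stable configurations are stable. Further, $C$ is unstable iff it can reach an agent with output $0$ and can also reach an agent with output $1$. So the set of unstable configurations is upward closed, and the backward coverability algorithm~\cite{ACJT96} computes its finitely many minimal elements.

\subsection{Schedulers and interaction complexity}

The \emph{uniform scheduler} draws two distinct agents uniformly at random, and then draws uniformly one of the transitions whose head is their pair of states. With $n$ agents, every enabled transition has probability at least $1/(|T|n^2)$. Let $\Steps$ be the number of steps until the first stable configuration. The protocol \emph{terminates} if $\Steps$ is almost surely finite from every initial configuration. Its \emph{interaction complexity} $\IC_\calP(n)$ is the maximum of $\Ex[\Steps]$ over the initial configurations of size $n$.

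An \emph{adversary} chooses an enabled transition, possibly at random, based on the execution so far. For $0<p\le1$, the associated \emph{$p$-smoothed scheduler} performs each step according to the uniform scheduler with probability $p$, and according to the adversary with probability $1-p$. Equivalently, these are the schedulers that always give each transition at least $p$ times its uniform probability. Let $\IC^{\,p}_\calP(n)$ be the supremum of $\Ex[\Steps]$ over all adversaries and all initial configurations of size $n$. Then $\IC_\calP=\IC^{\,1}_\calP\le\IC^{\,p}_\calP$. Note that our adversary chooses a transition, whereas the one of~\cite{SS21} only chooses the agents. This makes no difference if each head has a single transition.

\subsection{Results on Petri nets}

A protocol is a Petri net with places $Q$ and transitions $T$. We rely on the following results.
\begin{enumerate}
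\item[(R1)] It is decidable whether a protocol terminates. This is an instance of the stable termination problem of~\cite{BEHKM20}, with the two consensus conditions as postconditions.
\item[(R2)] Given a Petri net and two semilinear sets of markings, it is decidable whether some marking of the second is reachable from some marking of the first. This is a standard consequence of~\cite{May84}.
\item[(R3)] From a Petri net one can compute an integer $K\ge1$ such that, whenever $C$ and $C'$ are reachable from each other, some execution from $C$ to $C'$ has length at most $K\,\|C-C'\|_1$. See~\cite{Ler19}, and also~\cite{Ler22} for explicit constants.
\end{enumerate}
For the protocol under consideration we put $R=4K$.

\subsection{Running examples}

\begin{example}\label{ex-slow}
Take the states $L,A,B$, with input state $L$, outputs $O(L)=O(A)=1$ and $O(B)=0$, and transitions
\[
LL\mapsto LB,\qquad LB\mapsto LA,\qquad AB\mapsto BB .
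\]
This is the epidemic example of~\cite{Asp25}, preceded by a leader election. The last firing of $LL\mapsto LB$ leaves one $L$ and at least one $B$, and the protocol then stabilizes exactly when $B$ disappears. With $j\ge1$ agents in $B$, the next non-idle step decreases or increases $j$ with odds $1:(n-1-j)$. The expected number $e_j$ of non-idle steps needed to go from $j$ to $j-1$ thus satisfies $e_{n-1}=1$ and $e_j\ge(n-1-j)\,e_{j+1}$. So the protocol terminates and $\IC_\calP(n)\ge e_1\ge(n-2)!$.
\end{example}

\begin{example}\label{ex-weights}
Take the states $\mathsf{0},\mathsf{2},\mathsf{3},\mathsf{5}$, with input state $\mathsf{3}$ and transitions
\[
\mathsf{3}\,\mathsf{3}\mapsto\mathsf{0}\,\mathsf{5},\qquad
\mathsf{0}\,\mathsf{5}\mapsto\mathsf{2}\,\mathsf{2},\qquad
\mathsf{2}\,\mathsf{5}\mapsto\mathsf{3}\,\mathsf{3}.
\]
State $\mathsf{5}$ has output $0$ and the others have output $1$. The sum of the states of all agents starts at $3n$, and every non-idle step lowers it by one. A configuration that contains a $\mathsf{5}$ and enables only idle transitions has sum at least $5(n-1)+3>3n$, so it is not reachable. Hence every reachable unstable configuration enables a non-idle transition, and the protocol terminates.
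\end{example}

\section{The escape distance of population protocols}\label{sec-escape}

The \emph{class} $[C]$ consists of the configurations that are reachable from $C$ and from which $C$ is reachable. A step from $C$ to $C'$ is \emph{reversible} if $C'\in[C]$, and \emph{irreversible} otherwise. An execution never returns to a class it has left, and the members of a class are all stable or all unstable. A step changes a configuration by at most $4$ in the $1$-norm, so (R3) gives:
\begin{equation}\label{eq-undo}
\text{every reversible step can be undone by an execution of length at most $R$.}
\end{equation}

\begin{definition}
The \emph{escape distance} $\Esc(C)$ is the least length of an execution from $C$ that ends outside $[C]$, or $\infty$ if there is none. We let $D(n)$ be the maximum of $\Esc(C)$ over the reachable unstable configurations of size $n$, or $0$ if there are none.
\end{definition}

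In Example~\ref{ex-slow}, a configuration with one $L$ and $j\ge1$ agents in $B$ has escape distance $j$, and $D(n)=n-1$. In Example~\ref{ex-weights} all non-idle steps are irreversible, so $D(n)=1$.

\begin{lemma}\label{lem-linear}
If $\calP$ terminates, then $D(n)\le Rn$ for all $n$.
\end{lemma}
\begin{proof}
Let $C$ be reachable and unstable, of size $n$. It is visited with positive probability, so termination implies that it can reach a stable configuration. That configuration lies outside $[C]$, and hence some $X\in[C]$ has an irreversible step. Since $\|C-X\|_1\le2n$, (R3) yields $\Esc(C)\le2Kn+1\le Rn$.
\end{proof}

The escape distance is not monotone, since additional agents can make a step reversible. The next lemma shows that it is nevertheless a local property.

\begin{lemma}\label{lem-local}
For $\ell\in\Nset$, we have $\Esc(C)\le\ell$ iff there are a sequence $w$ and a transition $t$ such that
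\begin{enumerate}
\item[(a)] $|wt|\le\ell$ and $wt$ is enabled at $C$, and
\item[(b)] there is no sequence $u$ with $|u|\le R$ and $\Delta(tu)=0$ such that $wtu$ is enabled at $C$.
\end{enumerate}
In particular, whether $\Esc(C)\le\ell$ holds is decidable and depends only on $\min(C,2(\ell+R))$.
\end{lemma}
\begin{proof}
An execution from $C$ ends outside $[C]$ iff it contains an irreversible step. By~\eqref{eq-undo}, condition (b) says that the last step of $wt$ is irreversible. Both conditions only involve sequences of length at most $\ell+R$, so the last claim follows from~\eqref{eq-local}.
\end{proof}

\subsection{Comparison with stage graphs}

Every polynomial bound in~\cite[Section~5]{BEK18} rests on a potential function with two properties. No step increases it once the current stage has been entered, and until the next stage is entered it can be decreased within a bounded number of steps. A step that decreases such a function is irreversible. So $D$ is bounded whenever that algorithm certifies a polynomial bound.

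The converse fails for Example~\ref{ex-weights}. In its initial stage no state is permanently present or absent, and the transformation graph of~\cite{BEK18} is strongly connected, as it contains the cycles $\mathsf{3}\to\mathsf{0}\to\mathsf{2}\to\mathsf{3}$ and $\mathsf{3}\to\mathsf{5}\to\mathsf{3}$. The only candidate successor stage is therefore redundant, and the algorithm stops without a bound.

Our exponential bound will be $2^{\calO(n\log n)}$, whereas~\cite[Section~5]{BEK18} states $2^{\calO(n)}$ for stages with $\mathit{Exp}_\nu=\emptyset$. That statement needs a correction. The stage of Example~\ref{ex-slow} with a single $L$ is of this kind, and leaving it can take $(n-2)!$ expected steps. The proof in~\cite{BEK18} does give $2^{\calO(n\log n)}$, which is also the form used in~\cite{EHJM20}.

\section{Computing the growth of the escape distance}\label{sec-compute}

Throughout this section $\calP$ is a terminating protocol. We show that boundedness and unboundedness of $D$ both have finite certificates that can be checked. The certificate for unboundedness will also force linear growth.

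\subsection{Certifying a bound}

\begin{lemma}\label{lem-check}
Given $\ell\in\Nset$, it is decidable whether $D(n)\le\ell$ for all $n$.
\end{lemma}
\begin{proof}
Consider the set of unstable configurations $C$ with $\Esc(C)>\ell$. By Lemma~\ref{lem-local}, and since the minimal unstable configurations are computable, membership in this set is decidable and depends only on $\min(C,r)$ for a computable $r$. So the set is effectively semilinear. The set of initial configurations is semilinear too, and (R2) decides whether it can reach the former set.
\end{proof}

\subsection{Pumping executions}

Let $\rho=C_0t_1\cdots t_mC_m$ and $\rho'=C'_0t'_1\cdots t'_{m'}C'_{m'}$ be executions. We write $\rho\preceq\rho'$ if $C_0\le C'_0$, $C_m\le C'_{m'}$, and there are indices $j_1<\dots<j_m$ such that $t_i=t'_{j_i}$ and $C_{i-1}\le C'_{j_i-1}$ for all $i$. By the lemmas of Dickson and Higman, $\preceq$ is a well-quasi-order. The order and the following pumping argument come from~\cite{Jan90,Ler11}. We include the proof because we need the length bound.

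\begin{lemma}\label{lem-pump}
Let $\rho\preceq\rho'$ start in initial configurations and end in $C$ and $C+V$, respectively. For every $k\ge1$, some execution of length at most $k|\rho'|$ leads from an initial configuration to $C+kV$.
\end{lemma}
\begin{proof}
With the notation above, put $V_0=C'_0-C_0$, $V_i=C'_{j_i-1}-C_{i-1}$ for $1\le i\le m$, and $V_{m+1}=V$. All these vectors are nonnegative. The transitions of $\rho'$ form a word $u_0t_1u_1\cdots t_mu_m$ in which $u_i$ leads from $C_i+V_i$ to $C_i+V_{i+1}$. By monotonicity, $u_i^k$ leads from $C_i+kV_i$ to $C_i+kV_{i+1}$, exchanging one copy of $V_i$ at a time. Hence $u_0^kt_1u_1^k\cdots t_mu_m^k$ leads from $C_0+kV_0$ to $C+kV$. The configuration $C_0+kV_0$ is initial because $V_0\le C'_0$.
\end{proof}

\subsection{Certifying linear growth}

\begin{definition}\label{def-witness}
A \emph{witness} is a pair $\rho\preceq\rho'$ of executions that start in initial configurations and end in $C$ and $C+V$, where $C$ is unstable, $V\neq0$, and
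\begin{equation}\label{eq-witness}
\Esc(C+kV)>\ell\qquad\text{for all $k,\ell\in\Nset$ with }k\ge2(\ell+R).
\end{equation}
\end{definition}

\begin{lemma}\label{lem-witness}
The function $D$ is unbounded iff there is a witness.
\end{lemma}
\begin{proof}
Given a witness, the configurations $C+kV$ are reachable by Lemma~\ref{lem-pump} and unstable by upward closure. So $D$ is unbounded by~\eqref{eq-witness}.

Conversely, let $D$ be unbounded. For each $i\ge1$, choose an execution $\rho_i$ from an initial configuration to an unstable configuration $X_i$ with $\Esc(X_i)\ge i$. Passing to a subsequence preserves this inequality. So we may assume that $\rho_1\preceq\rho_2\preceq\cdots$, and that for each state $q$ the sequence $X_i(q)$ is constant or strictly increasing. Let $J$ be the set of states for which it increases. If $J$ were empty, we would have $\Esc(X_1)=\infty$, contradicting Lemma~\ref{lem-linear}. Put $C=X_1$ and $V=X_2-X_1$. The support of $V$ is exactly $J$.

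Let $k\ge2(\ell+R)$ and choose $i>k$. The configurations $C+kV$ and $X_i$ agree outside $J$, and both have at least $k$ agents in every state of $J$. Since $\Esc(X_i)\ge i>\ell$, Lemma~\ref{lem-local} gives $\Esc(C+kV)>\ell$. Hence $(\rho_1,\rho_2)$ is a witness.
\end{proof}

Condition~\eqref{eq-witness} concerns infinitely many configurations, but it amounts to a single reachability question in a smaller net.

\begin{lemma}\label{lem-decide}
It is decidable whether a given pair of executions is a witness.
\end{lemma}
\begin{proof}
Only~\eqref{eq-witness} needs an argument. Let $J$ be the support of $V$. Let $\mathcal N$ be the Petri net obtained from $\calP$ by deleting the places of $J$ and keeping all transitions, and let $M_0$ be the restriction of $C$ to $Q\setminus J$. Call a marking $M$ of $\mathcal N$ \emph{bad} if it enables a transition $t$ but no sequence $tu$ with $|u|\le R$ and $\Delta(tu)=0$. Here $\Delta$ is still the effect on all of $Q$.

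Let $k\ge2(\ell+R)$. Then $C+kV$ has enough agents in the states of $J$ for any sequence of length at most $\ell+R$. So such a sequence is enabled at $C+kV$ iff it is enabled at $M_0$ in $\mathcal N$. By Lemma~\ref{lem-local}, $\Esc(C+kV)\le\ell$ iff a bad marking is reachable from $M_0$ in fewer than $\ell$ steps. Thus~\eqref{eq-witness} holds iff no bad marking is reachable from $M_0$. Whether $M$ is bad depends only on $\min(M,2(R+1))$. So the bad markings form an effectively semilinear set, and (R2) applies.
\end{proof}

\begin{theorem}\label{thm-growth}
Given a terminating protocol, one can decide whether $D$ is bounded. If it is, one can compute $\max_nD(n)$. If it is not, one can compute a witness.
\end{theorem}
\begin{proof}
Alternate between testing $\ell=0,1,2,\dots$ with Lemma~\ref{lem-check} and testing all pairs of executions with Lemma~\ref{lem-decide}. By Lemma~\ref{lem-witness}, exactly one of the two searches succeeds.
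\end{proof}

\section{Computing the interaction complexity}\label{sec-time}

We now bound the expected time from above and from below in terms of the escape distance. Let $h(n)$ be the largest number of irreversible steps in an execution from an initial configuration of size $n$. Each such step enters a new class, so $h(n)$ is at most the number of configurations of size $n$. In particular, $h(n)\le(n+1)^{|Q|-1}$.

\begin{lemma}\label{lem-upper}
If $\calP$ terminates, then for all $n\ge2$ and $0<p\le1$,
\[
\IC^{\,p}_\calP(n)\;\le\;h(n)\,D(n)\,\bigl(|T|n^2/p\bigr)^{D(n)} .
\]
\end{lemma}
\begin{proof}
If $D(n)=0$, all initial configurations of size $n$ are stable. Otherwise, fix an adversary and an initial configuration, and cut the run into blocks of $D(n)$ steps. Suppose that a block starts in an unstable configuration. Then some enabled sequence of at most $D(n)$ transitions contains an irreversible step. Whatever the past, the block begins with this sequence with probability at least $\theta=(p/(|T|n^2))^{D(n)}$. If $Z$ is the number of blocks that start in an unstable configuration, summing over all blocks gives $\theta\,\Ex[Z]\le h(n)$. Finally, $\Steps\le D(n)\,Z$.
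\end{proof}

For Example~\ref{ex-weights} we have $h(n)\le3n$ and $D(n)=1$, and so $\IC_\calP\in\calO(n^3)$.

For the lower bound, the adversary picks a configuration far from every irreversible step and keeps steering back to it. By~\eqref{eq-undo}, each random step costs it at most $R$ steps of repair.

\begin{lemma}\label{lem-trap}
Let $C$ be unstable, let $\Esc(C)>\ell$ for some $\ell\in\Nset$, and let $p\le2^{-R-1}$. There is an adversary whose $p$-smoothed scheduler, started at $C$, satisfies
\[
\Ex[\Steps]\;\ge\;\lambda^{\ell/R-R-2},\qquad\text{where }\lambda=(2p)^{-1/R}.
\]
\end{lemma}
\begin{proof}
Note that $\lambda\ge2$. Put $H=\lfloor\ell/R\rfloor$. If $H=0$, the claim follows from $\Steps\ge1$, so let $H\ge1$. For $X\in[C]$, let $\delta(X)$ be the length of a shortest execution from $X$ to $C$. At $X\in[C]\setminus\{C\}$, the adversary chooses the first transition of such an execution. Elsewhere it chooses arbitrarily.

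Let $X\in[C]$ with $\delta(X)<H$. All steps of an execution from $X$ to $C$ are reversible. Undoing them one by one with~\eqref{eq-undo} leads from $C$ to $X$ in at most $R(H-1)\le\ell-1$ steps. As $\Esc(C)>\ell$, every successor $X'$ of $X$ lies in $[C]$. By~\eqref{eq-undo} again, $\delta(X')\le\delta(X)+R$.

Let $\tau$ be the first time at which $\delta\ge H$. Up to time $\tau$ the run stays in $[C]$, so $\Steps\ge\tau$. Consider a step from $X$ to $X'$ before time $\tau$. If $X\ne C$, then
\[
\Ex\bigl[\lambda^{\delta(X')}\bigr]\;\le\;\lambda^{\delta(X)}\Bigl(\frac{1-p}{\lambda}+p\lambda^R\Bigr)\;\le\;\lambda^{\delta(X)},
\]
because $\lambda\ge2$ and $p\lambda^R=1/2$. If $X=C$, then $\lambda^{\delta(X')}\le\lambda^R$. So the bounded quantity $\lambda^{\delta}$ starts at $1$ and grows in expectation by at most $\lambda^R$ per step. We may assume that $\Ex[\tau]$ is finite, and optional stopping then gives $\lambda^H\le1+\lambda^R\,\Ex[\tau]$. Hence $\Ex[\tau]\ge\lambda^{H-R-1}\ge\lambda^{\ell/R-R-2}$.
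\end{proof}

\begin{theorem}\label{thm-main}
There is an algorithm that halts on every population protocol $\calP$ and returns one of the following answers.
\begin{enumerate}
\item[\textup{(N)}] $\calP$ does not terminate.
\item[\textup{(P)}] An integer $d$ such that, for all $n\ge2$ and $0<p\le1$,
\[
\IC^{\,p}_\calP(n)\;\le\;d\,(n+1)^{|Q|-1}\bigl(|T|n^2/p\bigr)^{d}.
\]
In particular, $\IC_\calP\in\calO(n^{2d+|Q|-1})$.
\item[\textup{(E)}] Positive integers $a,b,c$ such that
\begin{align*}
\IC^{\,p}_\calP(n)&\le(n/p)^{cn}&&\text{for all $n\ge2$ and $0<p\le1$,}\\
\IC^{\,p}_\calP(n)&\ge(1/p)^{n/c}&&\text{for all $n\in a+b\Nset$ and $0<p\le1/c$.}
\end{align*}
In particular, $\IC_\calP\in2^{\calO(n\log n)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Decide termination by (R1). If $\calP$ terminates, apply Theorem~\ref{thm-growth}. If $D$ is bounded, return (P) with $d=\max_nD(n)$. This answer is correct by Lemma~\ref{lem-upper}.

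Otherwise we obtain a witness $(\rho,\rho')$, with $C$ and $V$ as in Definition~\ref{def-witness}. Return (E) with
\begin{gather*}
k_0=\max\{4R(R+4),\,|C|\},\qquad a=|C|+k_0|V|,\qquad b=|V|,\\
c=\max\bigl\{\,2|Q|+R(|T|+3),\ \ 2^{R+1},\ \ 8R^2|\rho'|,\ \ 16R^2|V|\,\bigr\}.
\end{gather*}
The upper bound follows from Lemmas~\ref{lem-linear} and~\ref{lem-upper}, since for $n\ge2$ we have $h(n)\le n^{2|Q|}$, $Rn\le n^{Rn}$ and $|T|\le n^{|T|}$.

For the lower bound, let $p\le1/c$ and $n=|C|+k|V|$ with $k\ge k_0$. The adversary first tries to follow the execution of Lemma~\ref{lem-pump} to the unstable configuration $C+kV$. Bernoulli's inequality gives $(1-p)^{4R^2|\rho'|}\ge1/2$, so it succeeds with probability at least
\[
(1-p)^{k|\rho'|}\;\ge\;2^{-k/(4R^2)} .
\]
It then plays as in Lemma~\ref{lem-trap} with $\ell=\lfloor k/2\rfloor-R$, which is allowed by~\eqref{eq-witness}. As $k\ge4R(R+4)$,
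\[
\frac{\ell}{R}-R-2\;\ge\;\frac{k}{2R}-R-4\;\ge\;\frac{k}{4R}.
\]
Therefore
\[
\IC^{\,p}_\calP(n)\;\ge\;2^{-k/(4R^2)}\,(2p)^{-k/(4R^2)}\;=\;(4p)^{-k/(4R^2)}\;\ge\;p^{-k/(8R^2)},
\]
where the last step uses $p\le1/16$. Finally, $k\ge|C|$ implies $n\le2k|V|$, and so $k/(8R^2)\ge n/c$.
\end{proof}

The bounds in (P) and (E) exclude each other, which gives the following characterization.

\begin{corollary}\label{cor-char}
For a terminating protocol $\calP$, the following conditions are equivalent and decidable.
\begin{enumerate}
\item The escape distance $D$ is bounded.
\item For every fixed $p>0$, the function $\IC^{\,p}_\calP$ is polynomially bounded.
\item For every fixed $p>0$, the function $\IC^{\,p}_\calP$ is in $2^{o(n)}$.
\end{enumerate}
\end{corollary}

So the algorithm finds a polynomial bound whenever there is one that survives lowering the probabilities of transitions by arbitrary constant factors. The upper bound in (E) is optimal up to the constant in the exponent in two senses. For $p=1$ it is attained by Example~\ref{ex-slow}. For $p=1/n$ it is attained by every protocol with answer (E), along the progression $a+b\Nset$.

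\section{Limits of automatic analysis}\label{sec-limits}

Under the uniform scheduler, a protocol with answer (E) may still be fast, and the exponent in (P) may be too large. We show that no algorithm can repair either defect.

We reduce from the halting problem for deterministic two-counter machines started with empty counters~\cite{Min67}. Such a machine has counters $x,y$ and three kinds of instructions: increment a counter, test a counter and decrement it if it is positive, and halt.

\begin{theorem}\label{thm-undec}
Given a two-counter machine $\calM$ and an integer $k\ge1$, one can construct terminating protocols $\calP_\calM$ and $\calP_{\calM,k}$ with the following properties.
\begin{enumerate}
\item[(a)] If $\calM$ does not halt, both protocols have interaction complexity $\calO(n^6)$.
\item[(b)] If $\calM$ halts, then $\IC_{\calP_\calM}\in2^{\Omega(n\log n)}$ and $\IC_{\calP_{\calM,k}}\in\Omega(n^k)$.
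\item[(c)] The algorithm of Theorem~\ref{thm-main} answers \textup{(P)} on $\calP_{\calM,k}$.
\end{enumerate}
\end{theorem}

A single simulation of $\calM$ would not suffice. It errs with inverse polynomial probability, and this is too much when one of the outcomes costs exponential time. Our protocols therefore simulate $\calM$ over and over, and let the outcomes drive a random walk.

\subsection{The construction}

An agent is a \emph{leader}, which stores a control state, a \emph{timer}, which stores nothing, or a \emph{follower}, which stores three bits $x,y,z$. The only input state is the leader state $L_0$, which is the beginning of the program below. There are two kinds of \emph{election transitions}:
\begin{itemize}
\item two leaders, in any control states, become a leader in state $L_0$ and a timer;
\item two timers become a leader in state $L_0$ and a follower with all bits $0$.
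\end{itemize}
A \emph{meeting} is an interaction of a leader with a timer or a follower. In a meeting, the leader performs one step of its program, which can change its control state and the bits of the follower. All other interactions are idle.

The value of a counter $r\in\{x,y\}$ is the number of followers whose bit $r$ is $1$. The basic operation $\flip(r,v)$, for $r\in\{x,y,z\}$ and $v\in\{0,1\}$, is a sequence of \emph{attempts}. In each attempt, the leader meets an agent. If this is a follower whose bit $r$ equals $v$, the bit is flipped and the operation \emph{succeeds}. If it is a timer, the leader lets two more meetings pass, and the operation \emph{times out} if both are with a timer. In all other cases a new attempt begins. An increment of $r$ is simulated by $\flip(r,0)$, whatever its result. A test of $r$ is simulated by $\flip(r,1)$, where a timeout is read as ``$r$ is zero''.

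The program repeats the following \emph{round}.
\begin{enumerate}
\item Repeat $\flip(x,1)$ until it times out. Then do the same with $\flip(y,1)$.
\item Simulate $\calM$ from its first instruction. Before each instruction, toss a fair coin, using one meeting and two transitions with the same head. On tails, go to step~3. If the halting instruction is executed, go to step~4 with the verdict \emph{down}.
\item Meet one agent. If it is a timer, go to step~4 with the verdict \emph{up}. Otherwise the round ends.
\item Update the \emph{score} according to the verdict. This ends the round.
\end{enumerate}
The two protocols differ in how they keep the score, and in the \emph{goal} $g$ that it must reach.

In $\calP_{\calM,k}$, the score is part of the leader's control state, and is $0$ in $L_0$. The goal is $g=k$. The verdict up adds one, and the verdict down subtracts one unless the score is $0$. A leader with score $k$ stops its program. Leaders with a smaller score have output $0$, and all other agents have output $1$.

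In $\calP_\calM$, the score is the number of followers with $z=1$, and the goal is $g=n-2$. On either verdict, the leader first waits, with no timeout, until it meets a follower with $z=0$. On up, it sets this bit to $1$. On down, it leaves the bit unchanged and then executes $\flip(z,1)$. A follower outputs its bit $z$, and all other agents have output $1$.

\subsection{Analysis under the uniform scheduler}

\begin{lemma}\label{lem-elect}
Almost surely, exactly $3n-5$ election transitions are fired, and the last one occurs after $\calO(n^2)$ steps in expectation. It leaves one leader in state $L_0$, one timer, and $n-2$ followers. With probability $2^{-\calO(n)}$, all bits are $0$ at that moment.
\end{lemma}
\begin{proof}
Let $\varphi$ be three times the number of leaders plus twice the number of timers. It starts at $3n$. Each election transition lowers it by one, and no other transition changes it. There is always a leader. While $\varphi\ge6$, there are at least $\max\{2,\varphi/5\}$ leaders or at least that many timers. So the next step is an election transition with probability at least $\varphi^2/(50n^2)$. At $\varphi=5$ there are one leader and one timer, and the election is over. Its expected duration is at most $\sum_{\varphi\ge6}50n^2/\varphi^2\in\calO(n^2)$.

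An interaction of two timers leaves at least two leaders. So the last election transition is between two leaders, and it leaves the survivor in $L_0$. Finally, the first $3n-5$ steps are all election transitions with probability at least $\prod_{\varphi=6}^{3n}\varphi^2/(50n^2)$, which is $2^{-\calO(n)}$ because $(3n)!\ge(3n/e)^{3n}$. In that event no bit has been set.
\end{proof}

After the election, each meeting takes $n/2$ steps in expectation. The partners of the leader are independent and uniform among the $N=n-1$ other agents. Both outputs occur as long as the score is below the goal, so all these configurations are unstable. If the score equals the goal between two rounds, the configuration is stable. For $\calP_\calM$, this is because the next wait for a follower with $z=0$ never ends.

\begin{lemma}\label{lem-round}
Consider a round that starts after the election, with arbitrary bits and a score below the goal. The following bounds hold uniformly over all such starting points.
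\begin{enumerate}
\item The round takes $\calO(n^4)$ steps in expectation.
\item The score increases with probability between $1/(2N)$ and $1/N$.
\item If $\calM$ does not halt, the score decreases with probability $\calO(\log n/n^2)$.
\item If $\calM$ halts, there is a constant $\gamma>0$ such that, for large $n$, a positive score decreases with probability at least $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\flip(r,v)$ is called when $j$ followers have $r=v$. Each attempt takes at most three meetings, succeeds with probability $j/N$, and times out with probability $1/N^3$. So the call times out with probability $1/(jN^2+1)$. Its expected number of meetings is at most $3N^3$, and at most $3N/j$ if $j\ge1$.

(1) In step~1, each counter sees at most one call for each value of $j$. This costs $\calO(N^3+N\log N)$ meetings in expectation. Step~2 executes at most one instruction in expectation, because of the coins. Steps~3 and~4 need one meeting, one call, and a wait of at most $N$ expected meetings. The total is $\calO(n^3)$ meetings, that is, $\calO(n^4)$ steps.

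(2) The score increases iff the verdict is up. Step~3 is reached with probability at least $1/2$, and then gives this verdict with probability $1/N$.

(3) Call an operation \emph{faulty} if it times out although $j\ge1$. Step~1 contains a faulty call with probability at most $2\sum_{j=1}^n1/(jN^2)$, and step~2 with probability at most $1/N^2$. Without faulty calls, both counters are zero after step~1. The simulation is then exact unless some increment finds all $n-2$ bits already set. This takes more than $n-2$ instructions, and so has probability at most $2^{-(n-2)}$. An exact simulation of a machine that does not halt never gives the verdict down.

(4) Let $\calM$ halt with its $m$-th instruction, and let $n-2\ge m$. If the first $m$ coins show heads and no call in steps~1 and~2 is faulty, the verdict is down. This has probability at least $2^{-m}-\calO(\log n/n^2)$. In $\calP_\calM$, the final $\flip(z,1)$ then succeeds with probability at least $1/2$. So $\gamma=2^{-m-2}$ works for large $n$.
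\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-undec}]
The election ends almost surely. By Lemma~\ref{lem-round}(1,2), from any score the goal is then reached within $g$ rounds with probability at least $(2N)^{-g}$. So both protocols terminate, whatever $\calM$ does.

(a) By Lemma~\ref{lem-round}(2,3), for large $n$ each round increases the score by at least $1/(4N)$ in expectation. By optional stopping, the goal is reached after at most $4Ng\in\calO(n^2)$ rounds in expectation. Lemma~\ref{lem-elect} and Lemma~\ref{lem-round}(1) give $\calO(n^6)$ steps in total.

(b) Let $n$ be large and put $\mu=\gamma N>1$. Suppose that a round takes the score from $s<g$ to $s'$. If $s>0$, then Lemma~\ref{lem-round}(2,4) gives
\[
\Ex\bigl[\mu^{s'}-\mu^s\bigr]\;\le\;\mu^s\Bigl(\frac{\mu-1}{N}-\gamma\Bigl(1-\frac1\mu\Bigr)\Bigr)\;=\;0 .
\]
If $s=0$, the same expectation is at most $(\mu-1)/N\le1$. By optional stopping, going from score $0$ to the goal takes at least $\mu^g-1$ rounds in expectation, and no configuration is stable before the goal is reached.

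In $\calP_{\calM,k}$ the election always ends with score $0$, which gives $\Omega(n^k)$. In $\calP_\calM$ it ends with score $0$ with probability at least $2^{-\calO(n)}$. This gives the lower bound
\[
2^{-\calO(n)}\bigl((\gamma N)^{n-2}-1\bigr)\in2^{\Omega(n\log n)} .
\]

(c) We show that $D$ is bounded for $\calP_{\calM,k}$. Take a reachable unstable configuration. If the election is not over, an election transition is enabled, and it is irreversible because it lowers $\varphi$. Otherwise, let the leader meet only the timer, and let all coins show tails. Every call then times out within a bounded number of meetings, the current round ends, and every later round has the verdict up. After $\calO(k)$ steps, independently of $n$, the score is $k$. That configuration is stable, and so lies in another class.
\end{proof}

\begin{corollary}
Consider procedures that take a protocol as input and may accept, reject, or run forever.
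\begin{enumerate}
\item A procedure that accepts only protocols of interaction complexity $2^{o(n\log n)}$ fails to accept some terminating protocol of interaction complexity $\calO(n^6)$.
\item For every $k$, a procedure that accepts only protocols of interaction complexity $\calO(n^k)$ fails to accept some protocol that has answer \textup{(P)} and interaction complexity $\calO(n^6)$.
\end{enumerate}
In particular, the protocols of polynomial interaction complexity are not recursively enumerable.
\end{corollary}
\begin{proof}
Otherwise the procedure would accept $\calP_\calM$, respectively $\calP_{\calM,k+1}$, exactly when $\calM$ does not halt. But the machines that do not halt are not recursively enumerable.
\end{proof}

\section{Conclusion}\label{sec-concl}

An asymptotic bound on the expected termination time can be computed for every terminating population protocol. Polynomial time is undecidable under the uniform scheduler, but becomes decidable when it is required under all smoothed schedulers. It is then equivalent to a bounded escape distance, and the only alternative is exponential time.

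Several questions remain open. We have not determined the complexity of deciding whether the escape distance is bounded, and it would be useful to have cheap sufficient tests based on the state equation. We do not know whether the exact degree of $\IC^{\,p}_\calP$ is computable for small $p$. Finally, we have not optimized the exponent $6$ in Theorem~\ref{thm-undec}. It would be interesting to know whether the bound $\calO(n^2\log n)$, which is typical of protocols from the literature, is already undecidable.

\end{document}
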